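# Dressed echo of trapped atoms: coherence at all times from a fixed number of pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The echo of a trapped atom is known to fail when the motional eigenstates in the potentials of its two internal states overlap poorly. We show that this limit is removed by placing a fixed cluster of $\pi$-pulses at both ends of each dark period. In any confining trap, regular or chaotic, and for any bounded difference between the potentials, the echo error can then be kept below a given $\varepsilon$ for all dark times, however long. If the levels have a minimum spacing and their coupling falls off as $\exp(-|E/\Omega|^\alpha)$ with the energy difference $E$, then $O[(L\ln L)^{1+1/\alpha}]$ pulses suffice, where $L=\ln(1/\varepsilon)$. This number depends neither on the storage time nor on the number of populated levels. We also prove that the exponent $1+1/\alpha$ is optimal.

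---

A superposition of two internal states of a trapped atom loses contrast when the states feel different potentials, because the motion keeps a record of the internal state. This limits the use of trapped atoms for spectroscopy and for storing quantum information. The simplest way to erase the record is an echo [1]. Andersen, Kaplan and Davidson [2] showed that one $\pi$-pulse revives the coherence of a thermal cloud if the eigenstates of the two potentials nearly coincide, $\langle n'|n\rangle\simeq\delta_{nn'}$. Without this "quantum stability" the long-time echo drops to a level that they estimated as the average of $|\langle n'=n|n\rangle|^4$. For $N$ equally spaced pulses the estimate is lower still, $|\langle n'=n|n\rangle|^{2(N+1)}$ [3].

Dynamical decoupling avoids the loss by pulsing faster than the motion [4]. There are rigorous error bounds [5], short high-order sequences [6], and repeated sequences that hold a coherence plateau [7], but all of them need more pulses as the storage time grows. Switching the trap light refocuses harmonic motion exactly and anharmonic motion to first order [8]. It is also known that slowly switching off a coupling undoes the dressing that it causes [9], and gradual changes of the pulse spacing have been studied for a bosonic bath [10].

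In this letter we show that neither quantum stability nor continued pulsing is necessary. We use the duty cycle of a short pulse train to switch the potential difference on and off adiabatically, and apply no pulses during the dark periods. We first prove that this works in every confining trap. We then bound the number of pulses, and finally show that the bound is optimal up to a power of $\ln\ln(1/\varepsilon)$.

We use the model of Ref. [2], with $\hbar=1$, a static trap, and instantaneous pulses that transfer no momentum. The motion in internal state $|i\rangle$ is governed by $H_i=p^2/2m+V_i(\mathbf x)$. We need only that $H_1$ and $H_2$ are real and differ by a bounded operator. The hyperfine splitting gives the same phase to both paths of our sequences and is dropped.

Write the state as a pair $(\psi_1,\psi_2)$. A $\pi$-pulse is the exchange $X$ of the components, and free evolution is $\mathcal E(t)=e^{-iH_1t}\oplus e^{-iH_2t}$. The first $\pi/2$-pulse prepares $(\psi,\psi)/\sqrt2$, which the sequence turns into $(U_1\psi,U_2\psi)/\sqrt2$. After the closing $\pi/2$-pulse the population of $|2\rangle$ is

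$$P_2=\tfrac14\|(U_1-U_2)\psi\|^2 . \tag{1}$$

A perfect echo has $P_2=0$, and complete dephasing has $P_2=1/2$. Note that $\sqrt{P_2}$ is the distance of the final state from the symmetric pairs $(\varphi,\varphi)$.

Our building blocks are a single centered pulse and a two-pulse cycle of length $2h$:

$$\mathcal K(t)=\mathcal E(t/2)\,X\,\mathcal E(t/2),$$

$$\mathcal F(s)=\mathcal E\big(\tfrac h2(1+s)\big)\,X\,\mathcal E\big(h(1-s)\big)\,X\,\mathcal E\big(\tfrac h2(1+s)\big)=F_1(s)\oplus F_2(s). \tag{2}$$

On average over a cycle, the first component moves under $H(s)=\frac{1+s}2H_1+\frac{1-s}2H_2$ and the second under $H(-s)$. A *ramp* $\mathcal C=C_1\oplus C_2$ is a product of cycles in which $s$ rises from 0 to 1. A *taper* $\mathcal T$ is a product of blocks $\mathcal K(t)$ in which $t$ rises from 0 to $h$. Since $\mathcal E$ and $X$ are symmetric, transposing a sequence means playing it backwards. The *dressed echo* is

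$$\mathcal U=\mathcal T^{T}\,\mathcal D\,\mathcal K(h)\,\mathcal D\,\mathcal T,\qquad \mathcal D=\mathcal C^{T}\mathcal E(\tau)\,\mathcal C=D_1\oplus D_2 . \tag{3}$$

Only the dark time $\tau$ changes with the storage time. For $\mathcal T=\mathcal C=1$ and $h=0$ this is the echo of Ref. [2].

The following observation makes the error independent of $\tau$. Let $u$ be a real unit vector and $\varphi$ a real eigenvector of $H_i$ with energy $E$. Then

$$\|C_iu-e^{i\theta}\varphi\|\le\eta\quad\Longrightarrow\quad\|D_iu-e^{i(2\theta-E\tau)}u\|\le2\eta\quad\text{for all }\tau . \tag{4}$$

Indeed, conjugating the first inequality and using $C_i^TC_i^*=1$ gives $\|C_i^T\varphi-e^{i\theta}u\|\le\eta$. So if $C_1$ and $C_2$ carry one real basis into the eigenbases of $H_1$ and $H_2$, then $D_1$ and $D_2$ are both diagonal in that basis. The central pulse then equalizes their phases, and the overlaps $\langle n'|n\rangle$ play no part.

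A difference in gravitational sag gives an exactly solvable example. Take two harmonic potentials of frequency $\omega$ with minima at $\pm d$. Let $\mathcal C$ consist of two pulses at $\omega t_1=\arccos\frac14$ and $\omega t_2=\pi-\omega t_1$. Measured from the midpoint, the minimum seen by either path jumps by $\pm(d,-2d,2d)$ at times $0,t_1,t_2$. As in input shaping [11], the excited amplitude is proportional to $1-2e^{i\omega t_1}+2e^{i\omega t_2}=0$. Each $C_i$ therefore maps the centered number states exactly onto the displaced ones. With $\mathcal T=1$ and $\mathcal K(h)$ replaced by $X$, nine pulses give $P_2=0$ for every $\tau$, $d$ and initial state.

Our first result covers general traps. *Let $H(0)$ be bounded below with purely discrete spectrum, and let $H_1-H_2$ be bounded. For every initial density matrix and every $\varepsilon>0$ there is a finite ramp for which $P_2\le\varepsilon$ for all $\tau\ge0$.*

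To prove this, again take $\mathcal T=1$ and replace $\mathcal K(h)$ by $X$. Let $\mathcal C=\mathcal F(1)\cdots\mathcal F(2/k)\mathcal F(1/k)$, with fixed duration $2hk=t_r$. The two paths see $H(0)\pm f(t)(H_1-H_2)/2$, where $f=\pm1$ converges weakly to $t/t_r$ as $k\to\infty$. Each term of the Dyson series, applied to a vector, then converges, and the series is dominated uniformly in $k$. Hence $C_1$ and $C_2$ converge strongly to the propagators of $H(t/t_r)$ and $H(-t/t_r)$.

The eigenvalues and eigenprojectors of $H(s)$ form analytic branches [12]. The projectors are real. All slopes are bounded by $\|H_1-H_2\|/2$, so each branch has finitely many crossings for $|s|\le1$. Choose a real orthonormal basis $u_n$ adapted to these projectors at $s=0$. By the adiabatic theorem [13], for large $t_r$ and then large $k$, the left side of Eq. (4) holds for $i=1,2$ and any finite set of the $u_n$, with $\eta$ as small as we wish. Therefore

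$$\mathcal DX\mathcal D\,(u_n,u_n)=e^{i\phi_n(\tau)}(u_n,u_n)+O(\eta)$$

uniformly in $\tau$. By linearity the echo is arbitrarily good on the span of that finite set. A large enough set carries all but an arbitrarily small part of the initial density matrix, which completes the proof.

To count the pulses we need quantitative assumptions. Write $H_i=H_0+Y_i$ with a real reference Hamiltonian $H_0$, whose zero of energy may be chosen freely. For $0<\alpha\le1$ define

$$\Lambda=\exp|H_0/\Omega|^\alpha,\qquad \|Y\|_*=\max_{k=0,\pm1}\|\Lambda^kY\Lambda^{-k}\| .$$

We assume:

(a) $\|Y_i\|_*\le v$. This says that the coupling between levels decays with their energy difference.

(b) For $|s|\le1$ the spectrum of $H(s)$ consists of simple eigenvalues at least $\Delta$ apart.

The ratio $v/\Delta$ need not be small. Examples are given in [14]. Below, $C$ and $c$ denote positive constants that depend only on $v/\Delta$, $\Omega/\Delta$ and $\alpha$.

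Our second result is as follows. *For all small $\varepsilon$ there is a dressed echo, depending only on $v,\Omega,\Delta,\alpha$ and $L=\ln(1/\varepsilon)$, such that under (a) and (b)*

$$P_2\le\varepsilon\,\|\Lambda\psi\|^2\quad\text{for all }\tau\ge0,\qquad N\le C\,(L\ln L)^{1+1/\alpha}. \tag{5}$$

*The pulse clusters last at most $CL\ln L/\Delta$ in total.*

By Eq. (8) below, an eigenstate of $H_1$ has $\|\Lambda\psi\|\le C$ if the zero of energy lies within $v$ of its energy. When (a) holds for such a choice at each populated level, one sequence therefore gives $P_2\le C\varepsilon$ for the whole thermal ensemble, however many levels it contains. If a quantum number is conserved by both potentials, (b) is needed only within each sector. For separable traps it is needed only for each axis, since by Eq. (1) the errors $\sqrt{P_2}$ of the axes at most add.

The ramp and the taper both use the profile $\chi(x)=\frac12[1+\tanh(\sinh x)]$ [15], and both rest on one adiabatic estimate. Let $0<\gamma\le1\le\beta$. Let the matrix $M(z)$ be unitary on $[0,1]$ and analytic within distance 1 of this segment, with $\|M'\|\le\beta\gamma$ there. Suppose that for $z\in[0,1]$ a continuously moving circle of radius $\gamma$ stays at distance at least $\gamma/2$ from the spectrum of $M(z)$. Let $P(z)$ project on the eigenvalues inside the circle. Then there is a constant $B$, depending only on $\beta$, such that for $L\ge2$

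$$\big\|[1-P(1)]\,M(z_J)\cdots M(z_{-J})\,P(0)\big\|\le e^{-L}, \tag{6}$$

where $z_j=\chi(j/\sigma)$, $\sigma=BL/\gamma$ and $J=\lceil\sigma\ln(BL)\rceil$. We first derive Eq. (5) from this estimate and then prove it.

Set $\Delta=1$, and choose an energy window $w$ and a pulse spacing $h$ by

$$(w/\Omega)^\alpha=B'L\ln L,\qquad h=c_0/w .$$

Here $c_0$ is a small constant and $B'$ a large one. The ramp is the product in Eq. (6) with factors $\mathcal F(z_j)$ and $\gamma=h/4$. The taper is the product with factors $\mathcal K(hz_j)$ and $\gamma=1$. Each lasts at most $t_*=CL\ln L$, with $C$ independent of $B'$. The number of pulses is at most $CwL\ln L$, as claimed. We fix $B'$ so that

$$\exp[2vt_*-\kappa(w/\Omega)^\alpha]\le e^{-L},\qquad \kappa=\min(4^{-\alpha},\,1-2^{-\alpha}).$$

This makes every truncation error below exponentially small.

Let $\Pi$ project on $|H_0|\le w$, and let a bar denote the system whose Hamiltonians are compressed to this window. By (a) and (b) its dimension is at most $Cw$. For a pulse train $U$ of duration $t$ and a state $\Phi$ in the window, the Dyson series and Duhamel's formula give

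$$\|\Lambda\bar U\Phi\|\le e^{vt}\|\Lambda\Phi\|,\qquad\|(U-\bar U)\Phi\|\le vt\,e^{vt-(w/\Omega)^\alpha}\|\Lambda\Phi\| . \tag{7}$$

Eigenvectors are localized as well. Let $(H_0+Y)u=Eu$ with $\|u\|=1$ and $\|Y\|_*\le2v$, in either the full or the compressed space. If $\Pi_E$ projects on $|H_0-E|\le4v$, then

$$u=\Pi_Eu-(1-\Pi_E)(H_0-E)^{-1}Yu .$$

The operator in the last term has $*$-norm at most $1/2$. Summing the Neumann series and using the subadditivity of $|x|^\alpha$ gives

$$\|\Lambda^{\pm1}u\|\le C\exp\big(\pm|E/\Omega|^\alpha\big). \tag{8}$$

In particular, an eigenvector of $\bar H(s)$ with $|E|\le w/2$ satisfies

$$\|(H(s)-E)u\|\le ve^{-(w/\Omega)^\alpha}\|\Lambda u\|\le Ce^{-L}.$$

By (b) it lies within $Ce^{-L}$ of a true eigenvector, which is real if $u$ is. Orthogonal vectors must approximate different true eigenvectors. So the levels of $\bar H(s)$ in $[-w/2,w/2]$ are simple and at least $1/2$ apart.

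Next write $\bar F_i(s)=\exp[-2ihG_i(s)]$ for $0\le s\le1$, using the principal logarithm. As $\bar F_i$ is symmetric and unitary, $G_i$ is real symmetric, and $G_i(1)=\bar H_i$. We claim that

$$\|G_1(s)-\bar H(s)\|_*,\ \|G_2(s)-\bar H(-s)\|_*\le Cc_0v . \tag{9}$$

To see this, multiply both $Y_i$ by a complex $\lambda$ with $|\lambda|\le w/v$. The power series of the exponential and the logarithm bound the differences by $Chw^2$. The differences are analytic in $\lambda$ and vanish at $\lambda=0$. Schwarz's lemma then gains a factor $v/w$ at $\lambda=1$. We choose $c_0$ so that the bound in Eq. (9) is below $\min(v,1/16)$. Then Eq. (8) applies to the eigenvectors of the $G_i$.

Call a level of $G_i(0)$ *inner* if $|E|\le w/4$. By Eq. (9) and Weyl's inequality, it stays in $[-w/3,w/3]$ during the ramp and at least $3/8$ away from all other levels. For small $c_0$ all eigenphases of $\bar F_i$ are small, so the circle of radius $h/4$ about its eigenvalue is admissible in Eq. (6). Differentiating Eq. (2) leaves only terms containing $\bar H_1-\bar H_2$, so $\|\bar F_i'\|\le Chv$ for $|s|\le2$, and $\beta$ is a constant.

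Equation (6) now shows that $\bar C_i$ carries a real inner eigenvector $u$ of $G_i(0)$ to an eigenvector of $\bar H_i$, up to a phase and an error $O(e^{-L})$. By Eqs. (7) and (8) we may remove both bars. Then Eq. (4), applied in the full system, gives

$$D_iu=e^{i\theta_i(\tau)}u+O(e^{-L})\quad\text{for all }\tau . \tag{10}$$

No truncation has been made during the dark periods.

The eigenvectors of $G_1(0)$ and $G_2(0)$ differ slightly, and the taper corrects for this. Let $u_m$ be a real orthonormal eigenbasis of $G_1(0)$, with energies $E_m$. Define $u_m'$ by

$$\bar{\mathcal K}(h)(u_m,0)=e^{-ihE_m}(0,u_m').$$

Because $\mathcal K(h)^2=\mathcal F(0)$, we also have $\bar{\mathcal K}(h)(0,u_m')=e^{-ihE_m}(u_m,0)$. Thus $u_m'$ is an eigenvector of $G_2(0)$ with energy $E_m$. For an inner level it is real up to a phase, so Eq. (10) applies to it.

For $0\le z\le1$ the spectrum of $\bar{\mathcal K}(hz)$ lies within $1/2$ of $\pm1$, and so forms two bands. At $z=0$ the band near $+1$ consists of the symmetric pairs. At $z=1$ it has the orthonormal basis $\xi_m=(u_m,u_m')/\sqrt2$. Apply Eq. (6) with unit circles about $\pm1$. It shows that $\bar{\mathcal T}$ maps the symmetric pairs into the span of the $\xi_m$ and, by transposition, that $\bar{\mathcal T}^T$ maps this span back. Both errors are at most $e^{-L}$.

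We can now follow the state through Eq. (3). Replacing $\psi$ by $\Pi\psi$ and $\mathcal T$ by $\bar{\mathcal T}$ costs $O(e^{-L})\|\Lambda\psi\|$. After the taper the state $\Phi$ is within $e^{-L}$ of the span of the $\xi_m$. For a level that is not inner, Eqs. (7) and (8) give

$$|\langle\xi_m|\Phi\rangle|\le\|\Lambda^{-1}\xi_m\|\,\|\Lambda\Phi\|\le Ce^{-L}\|\Lambda\psi\| .$$

For an inner level, Eq. (10) gives the two components the phases $\theta_1$ and $\theta_2$. The central pulse exchanges the components, and each then acquires the other phase:

$$\mathcal D\,\mathcal K(h)\,\mathcal D\,\xi_m=e^{i(\theta_1+\theta_2-hE_m)}\xi_m+O(e^{-L}) . \tag{11}$$

The closing taper returns these vectors to the symmetric pairs. In the last two steps Eqs. (7) and (8) justify replacing $\mathcal K(h)$ and $\mathcal T^T$ by their compressions. Summing over at most $Cw$ levels yields $\sqrt{P_2}\le Cwe^{-L}\|\Lambda\psi\|$. Since $w$ is polynomial in $L$, this proves Eq. (5) for small $\varepsilon$.

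It remains to prove Eq. (6). High-order adiabatic theorems for products of unitaries are known [16]. We need constants independent of the dimension, and obtain them by the familiar method of iterating on shrinking complex domains [17]. In this proof the constants depend only on $\beta$.

Put $r=1/(4\beta)$. If $z_0\in[0,1]$ and $|z-z_0|\le r$, the resolvent of $M(z)$ on the circle belonging to $z_0$ is bounded by $4/\gamma$. Hence $P(z)$ continues analytically and is bounded. The solution of $W'=[P',P]W$ with $W(0)=1$ carries $P(0)$ into $P(z)$ and is unitary on $[0,1]$. Within distance $r/2$ of this segment, $W^{\pm1}$ and $W'$ are bounded by $C$.

Let $z(x)=\chi(x/\sigma)$, and let $\delta_j$ be the maximum of $|z'|$ on the disc $|x-j|\le r\sigma/4$. Then $\delta_j\le2/\sigma$ [15], so $z(x)$ stays within $r/2$ of $z_j$. In blocks defined by $P(0)$,

$$\hat M(x)\equiv W(z(x+1))^{-1}M(z(x))\,W(z(x))=\begin{pmatrix}a+Q_{11}&Q_{12}\\Q_{21}&d+Q_{22}\end{pmatrix}.$$

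Here $a\oplus d=W^{-1}MW$ at $z(x)$, and $\|Q\|\le C\delta_j$ on the disc with radius reduced by 1. The map $\mathcal SZ=dZ-Za$ has the inverse

$$\mathcal S^{-1}Y=\frac1{2\pi i}\oint(d-\zeta)^{-1}Y(\zeta-a)^{-1}d\zeta ,$$

so $\|\mathcal S^{-1}\|\le C/\gamma$.

The matrix $\hat M(x)$ sends the graph $\{(\xi,Z(x)\xi)\}$ into the graph of $Z^+=Z(x+1)$, up to a defect $\mathcal SZ+\mathcal R[Z]$, where

$$\mathcal R[Z]=Q_{21}+Q_{22}Z-(Z^+-Z)a-Z^+(Q_{11}+Q_{12}Z).$$

Iterate $Z_0=0$, $Z_{k+1}=-\mathcal S^{-1}\mathcal R[Z_k]$, reducing the radius of the disc by $\rho+1$ at each step. By Cauchy's estimate, $\mathcal R$ has Lipschitz constant at most $C(\delta_j+1/\rho)$ on functions bounded by 1. Take $\rho=C_1/\gamma$ with $C_1$ large, and then $B$ large. Each step then halves the increment, and $\|Z_k\|\le C\delta_j/\gamma\le1$.

The disc allows $k\ge c\gamma\sigma=cBL$ steps. After them the defect at $x=j$ is

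$$\|\mathcal R[Z_k]-\mathcal R[Z_{k-1}]\|\le C\delta_j2^{-k}.$$

Since $\hat M(j)$ is unitary, the defects simply add, and their sum is at most $C\ln(BL)\,2^{-cBL}$. At the two ends, $j=-J$ and $j=J+1$, both $\sigma\delta_j$ and the distance of $z_j$ from 0 or 1 are at most $Ce^{-BL/3}$. There the graph and the frame $W$ reproduce $P(0)$ and $P(1)$ to the same accuracy. For large $B$ the total error is below $e^{-L}$, which proves Eq. (6).

Finally, we show that the exponent in Eq. (5) cannot be lowered. (Earlier limits on decoupling concern a minimum delay between pulses [18].) Put $\omega_c=\Omega(L/9)^{1/\alpha}$. *For all small $\varepsilon$, any sequence of $N$ $\pi$-pulses with duration $T=L\omega_c/\Delta^2$ that achieves $P_2\le\varepsilon\|\Lambda\psi\|^2$ for all systems obeying (a) and (b) has*

$$N\ge c_\alpha\,\frac\Omega\Delta\,L^{1+1/\alpha}, \tag{12}$$

*where $c_\alpha>0$ depends only on $\alpha$.*

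Again set $\Delta=1$. Let $f(t)=\pm1$ on $[0,T]$ change sign at each pulse, with $f=0$ outside. Consider two motional levels, with $H_0=\mathrm{diag}(0,\omega)$, $Y_1=-Y_2=\lambda\sigma_x$, and $\psi$ the lower level. For $\lambda=e^{-L/8}$, $1\le\omega\le\omega_c$ and large $L$, both (a) and (b) hold. Only odd Dyson terms contribute to Eq. (1), so $\sqrt{P_2}\ge\lambda|\hat f(\omega)|-(\lambda T)^3$. It follows that

$$|\hat f(\omega)|\le e^{-L/5}\qquad\text{for }1\le|\omega|\le\omega_c .$$

Let $g$ be the part of $f$ with frequencies $|\omega|\le1$, so that $|g'|\le T$. Every integrable $\phi$ with spectrum in $[-\omega_c,\omega_c]$ then obeys

$$\Big|\int(f-g)\,\phi\Big|\le\omega_ce^{-L/5}\|\phi\|_1,\qquad\Big|\int(f'-g')\,\phi\Big|\le\omega_c^2e^{-L/5}\|\phi\|_1 . \tag{13}$$

Suppose that $N+2\le\mu L\omega_c/1600$, where $\mu$ is a small absolute constant. We will show that $g$ is then almost constant, which is impossible.

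Divide the time axis into windows of length $2\ell$, with $\ell=L/\omega_c$. Call a window sparse if it contains $n\le L/200$ jumps of $f$. In a sparse window centered at $t_0$, put $x=(t-t_0)/\ell$, and let $q(x)$ be the monic polynomial of degree $n$ that vanishes at those jumps. We use the test function

$$\phi=g'\,q^2S^{2k},\qquad S=\frac{\sin ex}{ex},\qquad k=\lceil L/10\rceil .$$

Its bandwidth $1+2ek/\ell$ is below $\omega_c$. The factor $q^2S^{2k}$ is at most $4^n$ for $|x|\le1$, and at most $4^ne^{-2k}x^{-2}$ for $|x|\ge1$. The measure $f'$ is concentrated on the jumps, and $\phi$ vanishes at those inside the window. Equation (13) therefore gives

$$\int (g')^2q^2S^{2k}\,dt\le\mathrm{poly}(L)\,4^ne^{-L/5}.$$

For $|x|\le1/20$ we have $S^{2k}\ge e^{-L/1000}$. On at least half of this interval $|q|\ge80^{-n}$ [19]. The integral of $(g')^2$ over that half is thus at most

$$\mathrm{poly}(L)\,160^{2n}e^{-0.199L}\le e^{-L/7}.$$

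By Chebyshev's inequality, each sparse window contains a set of length $\ell/40$ on which $|g'|\le e^{-L/20}$.

Every interval of length $\mu L$ contains at least $\mu\omega_c/4$ whole windows. At most $200(N+2)/L\le\mu\omega_c/8$ of them fail to be sparse. So $|g'|\le e^{-L/20}$ on at least a fraction $1/320$ of every such interval. For small enough $\mu$, Kovrijkine's inequality [20] gives $|g'|\le e^{-L/40}$ everywhere.

Now convolve $f$ with the normalized Fejér kernel of bandwidth $\omega_c$. By Eq. (13), the result varies by $o(1)$ on $[-1,T]$. But it equals $o(1)$ at $t=-1$. It also equals $\pm1+o(1)$ at the middle of the longest pulse-free interval, whose length is at least $T/(N+1)\ge1$. This contradiction proves Eq. (12).

In summary, quantum stability is not needed for the echo of a trapped atom. In any confining trap, a number of pulses independent of the storage time holds the echo arbitrarily close to perfect. Under (a) and (b), the optimal number is $[\ln(1/\varepsilon)]^{1+1/\alpha+o(1)}$. The lower bound concerns sequences that serve the whole class, and a single known trap can be cheaper, as the nine-pulse example shows. The resource used is the discreteness of the spectrum. The cost in Eq. (12) diverges as the level spacing closes, and for chaotic traps, where $\Delta$ is very small, our general result does not promise a practical pulse number. We have not optimized the constants or treated trap noise, photon scattering or finite pulse widths. The last of these matters at the ends of the clusters, where the pulses crowd together.

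---

**References**

[1] E. L. Hahn, Phys. Rev. **80**, 580 (1950).

[2] M. F. Andersen, A. Kaplan and N. Davidson, Phys. Rev. Lett. **90**, 023001 (2003).

[3] M. F. Andersen, A. Kaplan, T. Grünzweig and N. Davidson, arXiv:quant-ph/0307214.

[4] L. Viola and S. Lloyd, Phys. Rev. A **58**, 2733 (1998); G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007); W. Yang and R.-B. Liu, Phys. Rev. Lett. **101**, 180403 (2008).

[5] G. S. Uhrig and D. A. Lidar, arXiv:1002.1484.

[6] L. Kim and M. Marvian, arXiv:2602.05343.

[7] K. Khodjasteh, J. Sastrawan, D. Hayes, T. J. Green, M. J. Biercuk and L. Viola, Nat. Commun. **4**, 2045 (2013).

[8] Y. Sagi, O. Firstenberg, N. Davidson and G. Raz, arXiv:2608.04812.

[9] W. G. Unruh, "False loss of coherence," in *Relativistic Quantum Measurement and Decoherence* (Springer, 2000); C. Ortega-Taberner, E. O'Neill and P. Eastham, arXiv:2603.09913.

[10] T. E. Hodgson, L. Viola and I. D'Amico, arXiv:0912.2035.

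[11] N. C. Singer and W. P. Seering, J. Dyn. Syst. Meas. Control **112**, 76 (1990).

[12] T. Kato, *Perturbation Theory for Linear Operators*, Theorem VII.3.9. If $H$ is self-adjoint with compact resolvent and $V$ is bounded and self-adjoint, the eigenvalues of $H+sV$ and a complete orthonormal set of eigenvectors can be chosen analytic in real $s$. We group together branches that coincide identically.

[13] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron and A. Elgart, Commun. Math. Phys. **203**, 445 (1999). Let $E(s)$ be an eigenvalue with a smooth finite-rank projector $P(s)$, isolated except at finitely many crossings. On the range of $P(0)$, the propagator of $H(t/t_r)$ differs from $\exp(-it_r\int_0^1E\,ds)\,W(1)$ by $o(1)$ as $t_r\to\infty$. Here $W'=[P',P]W$ and $W(0)=1$, so $W$ is real when $P$ is.

[14] Three examples follow.

(i) Suppose the levels of $H_0$ are at least $\Delta$ apart and $|(Y_i)_{mn}|\le v_0\exp(-2|(E_m-E_n)/\Omega|^\alpha)$. Schur's test gives (a) with the same $v$ for every zero of energy.

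(ii) Take a harmonic trap $H_0=\omega(b^\dagger b-n_0)$ with Gaussian light shifts $Y_i=v_ie^{-(y-y_i)^2}$. Here $y=(b+b^\dagger)/\sqrt\nu$, $|v_i|\le v_0$, $\nu\ge1$ and $0\le n_0\le\nu$. For $\alpha=1/2$ and $\Omega=\omega$, the matrix elements show that $\Lambda^{\pm1}y\Lambda^{\mp1}-y$ is bounded by an absolute constant. Hence $\|e^{iqy}\|_*\le e^{C|q|}$, and the Fourier integral gives (a) with $v\le Cv_0$, uniformly in $n_0$ and $\nu$. Also $\|[Y_i,b^\dagger]\|\le\eta\equiv v_0/\sqrt\nu$. Applying $b^\dagger$ to an eigenvector of $H(s)$ with energy $E$ therefore shows that there is a level within $\eta$ of $E+\omega$. If $\eta\le\omega/6$, continuity in the coupling shows that this is the next level. So (b) holds with $\Delta=5\omega/6$, even when $v_0\gg\omega$.

(iii) Take a one-dimensional box of length $l$, with $H_0=p^2/2m$ and potentials $\sum_kc_k\cos(k\pi x/l)$ of any size, where the $c_k$ decay exponentially. Each cosine shifts the level index by at most $k$, which gives (a) with $\alpha=1/2$ and large enough $\Omega$. The levels are simple and their spacing grows with energy, which gives (b).

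[15] This is the double-exponential map of H. Takahasi and M. Mori, Publ. RIMS **9**, 721 (1974). For $\zeta=x+iy$ we have

$$|\chi'(\zeta)|\le\frac{\cosh x}{2\,[\sinh^2(\sinh x\cos y)+\cos^2(\cosh x\sin y)]}.$$

For $|y|\le1/2$ this is at most 2, as one sees by keeping the cosine term when $|\sinh x|\le1$ and the other term otherwise. The same formula gives the decay used at the two ends.

[16] A. Dranov, J. Kellendonk and R. Seiler, J. Math. Phys. **39**, 1340 (1998); D. An, P. C. S. Costa and D. W. Berry, arXiv:2509.00171.

[17] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[18] K. Khodjasteh, T. Erdélyi and L. Viola, arXiv:1009.1810.

[19] By Pólya's theorem, a monic polynomial of degree $n\ge1$ satisfies $|q|\le\rho^n$ on a real set of measure at most $4\rho$. See M. Aigner and G. M. Ziegler, *Proofs from THE BOOK* (Springer). We take $\rho=1/80$.

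[20] O. Kovrijkine, Proc. Amer. Math. Soc. **129**, 3037 (2001), arXiv:math/0012186, Theorem 1 with $p=\infty$. Let $u$ be bounded with spectrum in an interval of length $b$, and let a set $E$ fill at least a fraction $\theta$ of every interval of length $a$. Then $\|u\|_\infty\le(C/\theta)^{C(ab+1)}\sup_E|u|$, with an absolute constant $C$. We use $b=2$, $a=\mu L$ and $\theta=1/320$.
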